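\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\btmf}{\overline{\mathrm{tmf}}}
\newcommand{\Zcl}{\widetilde{\mathcal{Z}}}
\newcommand{\E}[1]{\prescript{#1}{}{E}}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\title[The collapse theorem for $Z$]{The collapse theorem for $Z$ and bounded torsion in the tmf resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

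\begin{document}

\begin{abstract}
Beaudry, Behrens, Bhattacharya, Culver, and Xu proved that the $E(2)$-local Adams-Novikov spectral sequence collapses for a particular type $2$ complex $Z$ at the prime $2$. Their proof computes the $\tmf$-resolution of $Z$ through the $40$-stem, with machine input. We give a short proof by hand. It rests on a connectivity estimate for Margolis homology, and on the fact that a Steenrod operation of degree $14$ annihilates a fourth power. The proof applies to every spectrum in the class $\Zcl$ of Bhattacharya and Egger.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The height 1 case}

Mahowald's proof of the $2$-primary height $1$ telescope conjecture \cite{Mahowaldbo}, \cite{Mahowald} uses the $\mathrm{bo}$-resolution of a finite complex $Y$ with $\mathrm{bo} \wedge Y \simeq k(1)$. One of its ideas is that a differential with $v_1$-torsion target need not be computed. It can be removed by multiplying its source by a power of $v_1$. If the torsion is bounded, this moves the source slowly enough that the targets of longer differentials are controlled by a vanishing line.

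\subsection*{The spectrum $Z$}

Bhattacharya and Egger \cite{BE1} found height $2$ analogs of $Y$. These are the finite $2$-local spectra $Z$ with
\[ H^*Z \cong A(2) \otimes_{E[Q_2]} \FF_2 \]
as $A(2)$-modules, and they form a class denoted $\Zcl$. Each has a $v_2^1$-self map and satisfies $\tmf \wedge Z \simeq k(2)$. In \cite{BE2} the same authors computed the $E_2$-term of the Adams-Novikov spectral sequence
\[ \E{anss}_2^{s,t}(Z_{E(2)}) = H^s_c(\GG_2; (E_2)_tZ) \Rightarrow \pi_{t-s}Z_{E(2)}. \]
It leaves room for one $v_2$-periodic family of $d_3$-differentials from the $1$-line to the $4$-line. They conjectured that this family is trivial for every $Z \in \Zcl$.

Beaudry, Behrens, Bhattacharya, Culver, and Xu \cite[Sec.~8.5]{BBBCX} proved this for a specific $A$-module structure on $H^*Z$. They divide the $E_1$-term of the $\tmf$-resolution into a $v_2$-torsion subcomplex (the \emph{evil} complex) and a $v_2$-torsion free quotient (the \emph{good} complex). The good complex is studied through the Morava stabilizer group and a May-type spectral sequence. The cohomology of the evil complex is extracted from computer calculations of Ext by the agathokakological spectral sequence. The $d_3$ in question is finally settled by determining $\pi_{39}Z$. We know of no other proof in the literature.

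\subsection*{Main result}

We give a direct proof of their theorem, with no restriction on $Z$.

\begin{namedtheorem}[Collapse Theorem (Theorem~\ref{thm:collapse})]
Let $Z \in \Zcl$. The $v_2$-localized $\tmf$-resolution for $Z$ and the Adams-Novikov spectral sequence for $Z_{E(2)}$ are isomorphic from $E_2$ onwards, and both collapse at $E_2$.
\end{namedtheorem}

The argument has two steps.
\begin{description}
\item[Bounded torsion] If $t < 12s$, then $v_2$ annihilates $\E{\tmf}_1^{s,t}(Z)$. Mahowald's idea then shows that every $d_1$-cycle with $t \le 12s+22$ is a permanent cycle once $v_2$ is inverted.
\item[A small representative] The possible source of the $d_3$ is represented by a $d_1$-cycle with $(s,t) = (1,34)$. This cycle is $v_2$ times a lift of $\zeta_3^4 \in H_{28}\tmf$.
\end{description}
Neither the cohomology of the good complex nor that of the evil complex has to be computed.

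The reduction to a single family of differentials is due to \cite{BE2}, and, as in \cite{BBBCX}, we take the Adams-Novikov $E_2$-term from that paper. The use of the $\tmf$-resolution for this problem is due to \cite{BBBCX}, where the class of $\zeta_3^4$ is called $h_{3,1}$. Lemmas~\ref{lem:bockstein} and \ref{lem:margolis} are versions of facts in \cite[Sec.~3.1]{BBBCX} (compare also \cite{Lellmann}), and the comparison in Proposition~\ref{prop:compare} appears in \cite{BBBCX} as well. We prove all three here and assume no result of that paper. Our contribution is Section~\ref{sec:diffs}, which replaces the stem by stem computation. We do not address the additive extensions in $\pi_*Z_{E(2)}$, or the unbounded torsion and vanishing line theorems of \cite{BBBCX}.

\subsection*{Conventions}

All spectra are $2$-local. We write $H$ for $H\FF_2$, $H_*$ for mod $2$ homology, and $A$ for the Steenrod algebra. The conjugate Milnor generators $\zeta_n \in A_*$ have degree $2^n-1$ and coproduct
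\[ \psi(\zeta_n) = \sum_{i+j=n} \zeta_i \otimes \zeta_j^{2^i}. \]
Throughout, $Z$ is an arbitrary member of $\Zcl$.

\subsection*{Organization of the paper}

Section~\ref{sec:background} states the results we quote and sets up the $\tmf$-resolution. In Section~\ref{sec:E1} we bound the torsion in its $E_1$-term. In Section~\ref{sec:diffs} we construct a permanent cycle on the localized $1$-line. In Section~\ref{sec:local} we deduce the Collapse Theorem.

\section{Background}\label{sec:background}

\subsection{Topological modular forms}\label{sec:tmf}

We need two facts about $\tmf$. First, the map $\tmf \to H$ identifies $H_*\tmf$ with the subcomodule algebra
\begin{equation}\label{eq:Htmf}
H_*\tmf = \FF_2[\zeta_1^8, \zeta_2^4, \zeta_3^2, \zeta_4, \zeta_5, \ldots] \subset A_*,
\end{equation}
whose generators have degrees $8, 12, 14, 15, 31, \ldots$ \cite{Mathew}. Second, there is a map of ring spectra
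\[ \tmf \to R := \tmf_1(3)[v_2^{-1}], \]
where $R$ is complex oriented and $R_* = \ZZ_{(2)}[v_1, v_2^{\pm 1}]$ \cite[Thms.~1.1, 1.2]{LN}. In particular, $R$ is Landweber exact of height $2$.

\subsection{The results of Bhattacharya and Egger}

By \cite[Main Theorem and Sec.~1]{BE1}, the spectrum $Z$ has type $2$, it admits a $K(2)$-equivalence
\[ v : \Sigma^6 Z \to Z, \]
and the spectrum $k := \tmf \wedge Z$ satisfies
\begin{equation}\label{eq:k}
k \simeq k(2), \qquad H^*k \cong A/AQ_2.
\end{equation}
We fix such a map $v$. Since $Z$ has type $2$, it is an $E(2)$-equivalence. Multiplication by $v_2$ in the $\tmf$-resolution always means the map induced by $v$.

\begin{thm}[{\cite[Secs.~5, 6 and Fig.~1]{BE2}}]\label{thm:BE}
There is an additive isomorphism
\[ \E{anss}_2^{*,*}(Z_{E(2)}) \cong \FF_2[v_2^{\pm 1}] \otimes E[a_1, a_3, a_5, \zeta], \]
where the $(s,t)$-bidegrees are $|v_2| = (0,6)$, $|a_i| = (1,i+1)$, and $|\zeta| = (1,0)$. In particular:
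\begin{enumerate}
\item $\E{anss}_2^{s,t} = 0$ if $t$ is odd or $s > 4$;
\item $\E{anss}_2^{4,t} = 0$ unless $t \equiv 0 \pmod 6$;
\item $\E{anss}_2^{1,t} \cong \FF_2$ if $t \equiv 4 \pmod 6$.
\end{enumerate}
\end{thm}

\subsection{Adams resolutions}\label{sec:adams}

Let $\btmf$ be the cofiber of the unit $S \to \tmf$, and put $Z_s = Z \wedge \btmf^{\wedge s}$. The \emph{$\tmf$-resolution} for $Z$ is the spectral sequence of the cofiber sequences
\begin{equation}\label{eq:tower}
Z_s \to \tmf \wedge Z_s \to \btmf \wedge Z_s \simeq Z_{s+1}.
\end{equation}
It has
\[ \E{\tmf}_1^{s,t} = k_t(\btmf^{\wedge s}), \qquad d_r : \E{\tmf}_r^{s,t} \to \E{\tmf}_r^{s+r,\,t+r-1}. \]
The differential $d_1$ is induced by smashing $\btmf^{\wedge s}$ with the map
\begin{equation}\label{eq:f}
f : k = \tmf \wedge Z \to \btmf \wedge Z \simeq Z \wedge \btmf \to k \wedge \btmf.
\end{equation}
The self map $v$ acts on \eqref{eq:tower}, so it commutes with all differentials. Inverting it gives the \emph{$v_2$-localized $\tmf$-resolution} $\{v^{-1}\E{\tmf}_r\}$.

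In Section~\ref{sec:local} we will use three standard facts.
\begin{itemize}
\item[(a)] $E(2)$-localization is smashing \cite[Thm.~7.5.6]{Ravenel}.
\item[(b)] By change of rings, the Adams-Novikov spectral sequence for $Z_{E(2)}$ agrees from $E_2$ onwards with the Adams spectral sequence based on any Landweber exact theory of height $2$, such as $R$ \cite{Morava}, \cite{HSa}, \cite[Thm.~C]{HSt}.
\item[(c)] From $E_2$ onwards, the $R$-based Adams spectral sequence of a spectrum $X_0$ may be computed from any cofiber sequences $X_s \to I_s \to X_{s+1}$ in which $R \wedge X_s \to R \wedge I_s$ is split injective and $I_s$ is a retract of $R \wedge I_s$ \cite[Sec.~1]{Miller}.
\end{itemize}

\section{Bounded torsion in the $E_1$-term}\label{sec:E1}

\subsection{The Bockstein sequence}

\begin{lem}\label{lem:cofiber}
There are equivalences $v^{-1}k \simeq k_{E(2)} \simeq K(2)$, and there is a cofiber sequence
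\[ \Sigma^6 k \xrightarrow{v} k \xrightarrow{\rho} H \xrightarrow{\delta} \Sigma^7 k \]
in which $\rho$ generates $H^*k$ as an $A$-module and $\rho\delta = Q_2$.
\end{lem}

\begin{proof}
The cofiber of $k \simeq k(2) \to K(2)$ is a colimit of finite extensions of suspensions of $H$, so it is $E(2)$-acyclic. Hence $k_{E(2)} \simeq K(2)$. Now $v$ acts invertibly on $k_{E(2)}$, and $\pi_n k \to \pi_n k_{E(2)}$ is an isomorphism for $n \ge 0$. It follows that $v^{-1}k \simeq k_{E(2)}$, and that $v : \pi_nk \to \pi_{n+6}k$ is an isomorphism for $n \ge 0$. So the cofiber of $v$ is $H$, and $\rho$ is the nonzero class in $H^0k$.

By \eqref{eq:k}, the map $\rho^* : A \to H^*k$ is onto with kernel $AQ_2$. Therefore $\delta^*$ maps $H^*\Sigma^7k$ isomorphically to $AQ_2$. In degree $7$ this says that $\rho\delta = Q_2$.
\end{proof}

For a spectrum $X$, let $\theta \in A$ act on $H_*X = \pi_*(H \wedge X)$ by $\theta \wedge 1$. In terms of the coaction $\psi(c) = \sum c' \otimes c''$ and the conjugation $\chi$, this action is
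\begin{equation}\label{eq:action}
\theta c = \sum \langle \chi\theta, c' \rangle\, c''.
\end{equation}
Write $M_*(X)$ for the \emph{Margolis homology} of $X$, that is, the homology of $H_*X$ with respect to the differential $Q_2$. Since $Q_2$ is primitive, we have $M_*(X \wedge X') \cong M_*(X) \otimes M_*(X')$. Lemma~\ref{lem:cofiber} gives a long exact sequence
\[ \cdots \to k_{t-6}X \xrightarrow{v} k_tX \xrightarrow{\rho} H_tX \xrightarrow{\delta} k_{t-7}X \xrightarrow{v} k_{t-1}X \to \cdots \]
with $\rho\delta = Q_2$. In particular, the image of $\rho$ consists of $Q_2$-cycles.

\begin{lem}\label{lem:bockstein}
Let $X$ be a connective spectrum.
\begin{enumerate}
\item Suppose that $M_{t-6i}(X) = 0$ for all $i \ge 1$. If $y \in k_tX$ and $\rho y$ is a $Q_2$-boundary, then $vy = 0$.
\item Suppose that $M_*(X)$ is concentrated in even degrees. If $c \in H_tX$ is a $Q_2$-cycle which is not a boundary, then $c = \rho y$ for some $y \in k_tX$ such that $v^ny \ne 0$ for all $n \ge 0$.
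\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $t$, the case $t < 0$ being trivial. Write $\rho y = Q_2c = \rho\delta c$. Then $y = \delta c + vy'$ with $y' \in k_{t-6}X$. The cycle $\rho y'$ is a boundary because $M_{t-6}(X) = 0$, so $vy' = 0$ by induction. Thus $y = \delta c$, and $vy = 0$.

(2) The degree $t$ is even, and by (1) the map $v$ annihilates $k_*X$ in odd degrees. Since $\rho\delta c = 0$, we have $\delta c \in v \cdot k_{t-13}X = 0$. So $c = \rho y$ for some $y \neq 0$.

Suppose that $v^ny \ne 0$ and $v^{n+1}y = 0$. Then $v^ny = \delta e$ for a class $e \in H_*X$ of odd degree. If $n = 0$, then $c = Q_2e$, contrary to hypothesis. If $n > 0$, then $Q_2e = \rho v^ny = 0$. Being a cycle of odd degree, $e$ has the form $\rho\delta e'$. This gives $v^ny = \delta\rho\delta e' = 0$, again a contradiction.
\end{proof}

\subsection{The Margolis homology of $\tmf$}

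\begin{lem}\label{lem:margolis}
The Margolis homology $M_*(\btmf)$ is the positive degree part of
\[ \FF_2[\zeta_2^4, \zeta_3^2, \zeta_4^2, \ldots]/(\zeta_2^8, \zeta_3^8, \zeta_4^8, \ldots). \]
It is concentrated in even degrees. Through degree $28$ it has basis $\zeta_2^4$, $\zeta_3^2$, $\zeta_2^4\zeta_3^2$, $\zeta_3^4$, in degrees $12$, $14$, $26$, $28$.
\end{lem}

\begin{proof}
By \eqref{eq:action}, $Q_2$ acts on $A_*$ as a derivation with $Q_2\zeta_{n+3} = \zeta_n^8$. It annihilates the ring $P = \FF_2[\zeta_1^8, \zeta_2^4, \zeta_3^2, \zeta_4^2, \ldots]$, which consists of squares. By \eqref{eq:Htmf}, $H_*\tmf$ is the free $P$-module on the square-free monomials in $\zeta_4, \zeta_5, \ldots$. It is therefore the Koszul complex of the regular sequence $\zeta_1^8, \zeta_2^8, \ldots$ in $P$, and its homology is $P/(\zeta_1^8, \zeta_2^8, \ldots)$. Passing to $\btmf$ removes the unit.
\end{proof}

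\begin{cor}\label{cor:torsion}
If $t < 12s$, then $v$ annihilates $\E{\tmf}_r^{s,t}$ for all $r \ge 1$.
\end{cor}

\begin{proof}
The groups $M_*(\btmf^{\wedge s}) \cong M_*(\btmf)^{\otimes s}$ vanish below degree $12s$. Lemma~\ref{lem:bockstein}(1) gives the case $r = 1$, and the later pages are subquotients of the first.
\end{proof}

\section{Differentials in the $\tmf$-resolution}\label{sec:diffs}

\subsection{A criterion for permanent cycles}

\begin{prop}\label{prop:survive}
Let $y \in \E{\tmf}_1^{s,t}$ be a $d_1$-cycle with $t \le 12s+22$. Then $v^{r-2}y$ defines a class in $\E{\tmf}_r$ for every $r \ge 2$. In particular, $y$ is a permanent cycle in the $v_2$-localized $\tmf$-resolution.
\end{prop}

\begin{proof}
The case $r = 2$ is the hypothesis. Suppose that $v^{r-2}y$ defines a class in $\E{\tmf}_r$. Then $d_r(v^{r-2}y)$ has filtration $s+r$ and internal degree
\[ t + 6(r-2) + (r-1) \le 12s + 7r + 9 < 12(s+r). \]
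By Corollary~\ref{cor:torsion} we have $d_r(v^{r-1}y) = v\,d_r(v^{r-2}y) = 0$, which completes the induction.
\end{proof}

\subsection{The class $h_{3,1}$}

By Lemmas~\ref{lem:bockstein}(2) and \ref{lem:margolis}, we may choose
\[ x \in k_{28}(\btmf) = \E{\tmf}_1^{1,28} \]
with $\rho x = \zeta_3^4$ and $v^nx \ne 0$ for all $n \ge 0$.

\begin{lem}\label{lem:d1}
The element $vx$ is a $d_1$-cycle.
\end{lem}

\begin{proof}
Consider the $Q_2$-cycle
\[ z := \rho\, d_1x \in H_{28}(\btmf \wedge \btmf). \]
By Lemma~\ref{lem:margolis}, $M_*(\btmf \wedge \btmf)$ vanishes below degree $24$, and in degree $28$ it is spanned by $\zeta_3^2 \otimes \zeta_3^2$. Thus
\[ z = \epsilon\, \zeta_3^2 \otimes \zeta_3^2 + Q_2w \]
for some $w$ and some $\epsilon \in \FF_2$. By Lemma~\ref{lem:bockstein}(1), it suffices to prove that $\epsilon = 0$.

By \eqref{eq:Htmf}, we have $H_{14}\btmf = \FF_2\{\zeta_3^2\}$ and $H_{21}\btmf = 0$. So the class $u \in H^{14}\btmf$ dual to $\zeta_3^2$ vanishes on $Q_2$-boundaries. The same is then true of $u \otimes u$, and $\epsilon = (u \otimes u)(z)$.

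Let $f$ be the map \eqref{eq:f}. Since $\rho$ generates $H^*k$, the composite
\[ k \xrightarrow{f} k \wedge \btmf \xrightarrow{\rho \wedge u} H \wedge \Sigma^{14}H \to \Sigma^{14}H \]
equals $\theta\rho$ for some $\theta \in A$ of degree $14$. Smash this equality with $\btmf$ and evaluate it on $x$. The result is
\[ (u \otimes 1)(z) = \theta(\rho x) = \theta\zeta_3^4 \in H_{14}\btmf. \]
All left hand factors in $\psi(\zeta_3^4) = \psi(\zeta_3)^4$ have degree divisible by $4$, and $14$ is not divisible by $4$. Hence $\theta\zeta_3^4 = 0$ by \eqref{eq:action}, and $\epsilon = 0$.
\end{proof}

\begin{prop}\label{prop:h31}
For every $j \in \ZZ$, the element $v^jx$ represents a nonzero permanent cycle in $(v^{-1}\E{\tmf}_2)^{1,28+6j}$.
\end{prop}

\begin{proof}
The $d_1$-cycle $vx$ has bidegree $(1,34)$, so Proposition~\ref{prop:survive} applies to it. Hence every $v^jx$ is a permanent cycle in the localized spectral sequence. It is nonzero in $v^{-1}\E{\tmf}_1$ by the choice of $x$. It is not a $d_1$-boundary, because $v^{-1}\E{\tmf}_1^{0,*} = \pi_*K(2)$ is concentrated in degrees divisible by $6$.
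\end{proof}

\begin{rmk}
The factors of $v$ cannot be omitted. For the spectrum $Z$ studied in \cite[Sec.~8]{BBBCX}, the class $h_{3,1}$ supports a nonzero $d_1$ and $v_2h_{3,1}$ supports a nonzero $d_2$, each with torsion target.
\end{rmk}

\section{The $E(2)$-localization of $Z$}\label{sec:local}

\subsection{Comparison with the Adams-Novikov spectral sequence}

\begin{prop}\label{prop:compare}
From $E_2$ onwards, the $v_2$-localized $\tmf$-resolution for $Z$ is isomorphic to the Adams-Novikov spectral sequence for $Z_{E(2)}$.
\end{prop}

\begin{proof}
We use facts (a)--(c) of Section~\ref{sec:adams}. By (a) and Lemma~\ref{lem:cofiber}, the $E(2)$-localization of \eqref{eq:tower} is a cofiber sequence $X_s \to I_s \to X_{s+1}$ with
\[ I_s = \tmf \wedge X_s \simeq v^{-1}k \wedge \btmf^{\wedge s} \simeq K(2) \wedge \btmf^{\wedge s}. \]
The map $v$ acts invertibly on these cofiber sequences. Their spectral sequence therefore receives a map from $\{v^{-1}\E{\tmf}_r\}$, and this map is an isomorphism at $E_1$. By (b), it remains to check the two conditions in (c).

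The map $R \wedge X_s \to R \wedge \tmf \wedge X_s$ is split by means of $R \wedge \tmf \to R \wedge R \to R$. For the second condition, note that $R \wedge K(2)$ is a nonzero ring spectrum, since $R$ has height $2$. So $K(2) \to R \wedge K(2)$ is a map of $K(2)$-modules which is nonzero on homotopy groups. It splits because $K(2)_*$ is a graded field. Smashing with $\btmf^{\wedge s}$ shows that $I_s$ is a retract of $R \wedge I_s$.
\end{proof}

\subsection{The collapse theorem}

\begin{thm}\label{thm:collapse}
For every $Z \in \Zcl$, the $v_2$-localized $\tmf$-resolution for $Z$ and the Adams-Novikov spectral sequence for $Z_{E(2)}$ are isomorphic from $E_2$ onwards, and both collapse at $E_2$.
\end{thm}

\begin{proof}
Identify the two spectral sequences by Proposition~\ref{prop:compare}. By Theorem~\ref{thm:BE}(1), the only differentials which can be nonzero are $d_3$'s on the lines $s = 0$ and $s = 1$.

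The line $s = 0$ is spanned by the classes $v^j \cdot 1$, where $1$ generates $\pi_0k$. These are permanent cycles, since $1$ comes from the bottom cell $S \to Z$.

By Theorem~\ref{thm:BE}(2), the differential $d_3 : E_3^{1,t} \to E_3^{4,t+2}$ has zero target unless $t \equiv 4 \pmod 6$. In that case write $t = 28+6j$. The source has order $2$ by Theorem~\ref{thm:BE}(3), and by Proposition~\ref{prop:h31} its nonzero element is the permanent cycle $v^jx$.
\end{proof}

Counting the classes of Theorem~\ref{thm:BE} in each stem gives the following.

\begin{cor}
For every $Z \in \Zcl$, the group $\pi_nZ_{E(2)}$ has order $4$ if $n \equiv 1 \pmod 3$, and order $8$ otherwise.
\end{cor}

\begin{thebibliography}{BBBCX21}

\bibitem[BBBCX21]{BBBCX}
A.~Beaudry, M.~Behrens, P.~Bhattacharya, D.~Culver, and Z.~Xu, \emph{The telescope conjecture at height 2 and the tmf resolution}, J. Topol. \textbf{14} (2021), no.~4, 1243--1320. arXiv:1909.13379.

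\bibitem[BE20a]{BE1}
P.~Bhattacharya and P.~Egger, \emph{A class of $2$-local finite spectra which admit a $v_2^1$-self-map}, Adv. Math. \textbf{360} (2020), 106895. arXiv:1608.06250.

\bibitem[BE20b]{BE2}
P.~Bhattacharya and P.~Egger, \emph{Towards the $K(2)$-local homotopy groups of $Z$}, Algebr. Geom. Topol. \textbf{20} (2020), no.~3, 1235--1277. arXiv:1706.06170.

\bibitem[HSa99]{HSa}
M.~Hovey and H.~Sadofsky, \emph{Invertible spectra in the $E(n)$-local stable homotopy category}, J. London Math. Soc. (2) \textbf{60} (1999), 284--302.

\bibitem[HSt05]{HSt}
M.~Hovey and N.~Strickland, \emph{Comodules and Landweber exact homology theories}, Adv. Math. \textbf{192} (2005), 427--456.

\bibitem[LN14]{LN}
T.~Lawson and N.~Naumann, \emph{Strictly commutative realizations of diagrams over the Steenrod algebra and topological modular forms at the prime $2$}, Int. Math. Res. Not. IMRN (2014), no.~10, 2773--2813.

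\bibitem[Lel82]{Lellmann}
W.~Lellmann, \emph{Connected Morava $K$-theories}, Math. Z. \textbf{179} (1982), 387--399.

\bibitem[Mah81]{Mahowaldbo}
M.~Mahowald, \emph{$b\mathrm{o}$-resolutions}, Pacific J. Math. \textbf{92} (1981), 365--383.

\bibitem[Mah82]{Mahowald}
M.~Mahowald, \emph{The image of $J$ in the EHP sequence}, Ann. of Math. (2) \textbf{116} (1982), 65--112.

\bibitem[Mat16]{Mathew}
A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 1--29.

\bibitem[Mil81]{Miller}
H.~R. Miller, \emph{On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra \textbf{20} (1981), 287--312.

\bibitem[Mor85]{Morava}
J.~Morava, \emph{Noetherian localisations of categories of cobordism comodules}, Ann. of Math. (2) \textbf{121} (1985), 1--39.

\bibitem[Rav92]{Ravenel}
D.~C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Annals of Mathematics Studies, vol.~128, Princeton University Press, 1992.

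\end{thebibliography}

\end{document}
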